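\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\title{Euler numbers and purely cosmetic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ichihara showed that a compact, orientable 3-manifold bounded by an incompressible torus has only finitely many purely cosmetic pairs of Dehn fillings.
We give a short proof from classical results.
The main point is that, when the boundary lies in a Seifert piece, a signed sum of Euler numbers recovers the filling slope.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected, oriented 3-manifold bounded by a torus, and let $M(s)$ be its Dehn filling along a slope $s$.
Two different slopes $s,s'$ form a \emph{purely cosmetic} pair if there is an orientation-preserving homeomorphism $M(s)\to M(s')$.
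The cosmetic surgery conjecture \cite{Gordon}, \cite[Problem~1.81A]{Kirby} predicts that no such pair exists when $\partial M$ is incompressible.
We give a short proof of the following theorem of Ichihara \cite{Ichihara}.

\begin{theorem}\label{MainThm}
If the boundary of a compact, orientable 3-manifold $M$ is an incompressible torus, then the number of purely cosmetic pairs of slopes on $\partial M$ is finite.
\end{theorem}

Earlier work treats Seifert manifolds \cite{Rong}, hyperbolic manifolds \cite{BHW,FPS}, and knot exteriors in $S^3$ \cite{Hanselman}.
By \cite{Martelli,RY}, any one closed manifold arises from only finitely many fillings of $M$.

The proof in \cite{Ichihara} follows the homeomorphisms along an infinite sequence of cosmetic pairs, locates the image of the filled JSJ piece, and analyzes the Dehn twists induced on its boundary.
It relies on theorems from \cite{CGLS,FPS,Martelli,Rong}, none of which is needed here.
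In the Seifert case we do not locate the image of any piece.
We add up signed Euler numbers over all the pieces, or over all the tori.
Only one summand depends on the slope, and it is a non-constant affine function of the slope.

Several ingredients are borrowed.
The division into cases by the piece containing $\partial M$, with an induction across cable spaces, is as in \cite{Ichihara}.
Claim~\ref{Hyp} is the short geodesic argument of \cite{BHW}.
The marked slopes are adapted from Martelli \cite{Martelli}, who uses such slopes to define an unsigned generalized Euler number.
The Euler number of a Seifert piece relative to the adjacent fibers is standard for graph manifolds \cite{LW,Neumann}.
Tao \cite{Tao} cancels the unchanged JSJ pieces in his work on composite knots.

\section{Proof}

We call two oriented manifolds \emph{distinct} if there is no orientation-preserving homeomorphism between them.
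Lens spaces include $S^3$ and $S^2\times S^1$.
Solid tori, $T^2\times I$ and lens spaces are called \emph{elementary}.
For an irreducible manifold $N$, let $n(N)$ be the number of its non-elementary JSJ pieces.

\begin{proposition}\label{Prop}
Let $M$ be as in Theorem~\ref{MainThm} and irreducible.
After finitely many slopes are discarded, the manifolds $M(s)$ are irreducible and pairwise distinct, and satisfy $n(M(s))\le n(M)$.
\end{proposition}

This gives Theorem~\ref{MainThm} for irreducible $M$: every purely cosmetic pair contains a discarded slope, and a discarded slope has at most one partner among the remaining slopes.
In general, write $M=M_0\mathbin{\#}Z$ with $M_0$ irreducible and $Z$ closed.
Then $M(s)=M_0(s)\mathbin{\#}Z$.
By the uniqueness of oriented prime decompositions \cite{Milnor}, $M$ and $M_0$ have the same purely cosmetic pairs.

To prove the proposition we use the following classical facts.
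We write $K$ for the orientable twisted $I$-bundle over the Klein bottle, and $e$ for the Euler number of a closed, oriented Seifert fibration.
Hyperbolic manifolds have finite volume.

\begin{enumerate}
\item[(J)]
JSJ tori are unique up to isotopy.
Those of $M$ cut it into hyperbolic pieces and non-elementary Seifert pieces, and no slope on a JSJ torus is a fiber on both sides, for any choice of fibrations.
Conversely, a manifold assembled in this way from such pieces, all with non-empty boundary, is irreducible and boundary-irreducible, and the gluing tori are its JSJ tori.
See \cite[Sections~1.6 and~1.7]{AFW}, in particular Proposition~1.6.2 there.

\item[(H1)]
A homeomorphism between hyperbolic 3-manifolds is homotopic to an isometry, and is isotopic to it if there are cusps (Mostow--Prasad and Waldhausen; see \cite{AFW}).
Their isometry groups are finite.

\item[(H2)]
Fix a boundary torus of a hyperbolic manifold $X$ and any sufficiently small $\varepsilon>0$.
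For all but finitely many slopes $s$, the manifold $X(s)$ is hyperbolic, and the core of the filling is isotopic to its only primitive closed geodesic shorter than $\varepsilon$ (Thurston; see \cite[Chapter~E]{BP}).

\item[(S1)]
A non-elementary oriented Seifert manifold has at most one fibration with orientable base, and at most one with non-orientable base.
Fibrations are counted up to orientation-preserving homeomorphism in the closed case, and up to isotopy otherwise.
Among manifolds with boundary, only $K$ has both.

\item[(S2)]
The base of a fibration of an elementary manifold is a disk with at most one cone point, an annulus with none, a sphere with at most two, or a projective plane with at most one.
In the last case $|e|\le1$.

\item[(S3)]
The reducible oriented Seifert manifolds are $S^2\times S^1$ and $\mathbb{R}P^3\mathbin{\#}\mathbb{R}P^3$, and all their fibrations have $e=0$.
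They are the fillings of $K$ along its two fiber slopes.

\item[(L)]
The Heegaard torus of a lens space is unique up to isotopy \cite{Bonahon,Waldhausen}.
\end{enumerate}
Statements (S1)--(S3) belong to the classification of Seifert manifolds; see \cite[Chapter~VI]{Jaco} and \cite{JN}.

\begin{proof}[Proof of Proposition~\ref{Prop}]
We use induction on $n(M)$.
The inductive hypothesis is needed only in Case~(i) of Claim~\ref{Elem}, which cannot occur when $n(M)=1$.
Let $X$ be the piece containing $\partial M$, and let $T_1,\dots,T_k$ be its other boundary tori.
Here $k\ge0$, and some of the $T_i$ may be glued to each other in $M$.

\begin{claim}\label{Hyp}
The proposition holds if $X$ is hyperbolic.
\end{claim}

\begin{proof}
Take $\varepsilon$ in (H2) smaller than the length of every closed geodesic in the other hyperbolic pieces, and discard the exceptional slopes.
Then $M(s)$ is irreducible, and its pieces are those of $M$ with $X$ replaced by $X(s)$.
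The core is the only primitive closed geodesic shorter than $\varepsilon$ in any hyperbolic piece.

By (J) and (H1), an orientation-preserving homeomorphism $M(s)\to M(s')$ may therefore be chosen to take $X(s)$ to $X(s')$ and one filling solid torus to the other.
It restricts to a homeomorphism $g$ of $M$ with $g(X)=X$ and $g(s)=s'$.
By (H1) applied to $X$, the action $g_*\in SL_2(\mathbb Z)$ on $H_1(\partial M)$ has finite order.
It preserves the kernel of $H_1(\partial M;\mathbb Q)\to H_1(M;\mathbb Q)$, which is a line by duality.
An element of finite order in $SL_2(\mathbb Z)$ with a real eigenvector is $\pm I$.
Hence $s=s'$.
\end{proof}

From now on $X$ is Seifert fibered; if $X=K$, we use the fibration over the disk.
Write $f$ for the fiber slope on each boundary torus, and discard the slope $s=f$.
Choose a section of $X$ away from the singular fibers.
It gives a positively oriented basis $(\sigma,f)$ on each boundary torus, up to an overall sign.
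A slope $p\sigma+qf$ other than $f$ is determined by its coordinate $q/p\in\mathbb Q$, which we denote by $r$ on $\partial M$ and by $r_i$ on $T_i$.
The fibration extends over the filling along such a slope, and the core has multiplicity $|p|$.
By the definition of the Euler number, with a suitable sign convention, there is a constant $c$ such that
\begin{equation}\label{Euler}
e\bigl(X(s,a_1,\dots,a_k)\bigr)=c+r(s)+r_1(a_1)+\dots+r_k(a_k)
\end{equation}
for all slopes $a_i\ne f$ on $T_i$.
Together with (S3), this shows that
\begin{equation}\label{Red}
\text{for fixed $a_i\neq f$, at most one $s$ makes $X(s,a_1,\dots,a_k)$ reducible.}
\end{equation}

We next choose the slopes $a_i$ intrinsically.
Call a fibration of a non-elementary Seifert manifold \emph{preferred} if it is the only one, or if its base has the same orientability as the base of $X$.
By (S1) there is exactly one preferred fibration.
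If $X(s)$ is non-elementary, its preferred fibration is the one extended from $X$.

Let $N$ be a closed, oriented, irreducible manifold which either has no elementary JSJ piece or is a lens space.
In the second case, we take the Heegaard torus as the decomposing torus and the two solid tori as the pieces.
Each piece \emph{marks} finitely many slopes on each of its boundary tori:
\begin{itemize}
\item a hyperbolic piece marks all slopes of the two smallest lengths on the cusp;
\item a non-elementary Seifert piece marks its preferred fiber;
\item a solid torus marks its meridian.
\end{itemize}
Let $Y\subset N$ be a Seifert piece or a collar of a decomposing torus, equipped with a fibration.
On each boundary torus of $Y$, choose a slope that is not the fiber and is marked by the piece on the other side.
Define
\[
E(Y)=\sum_{\mathbf a}e\bigl(Y(\mathbf a)\bigr),
\]
where $\mathbf a$ runs over all such choices.
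If $Y$ is closed, this means $E(Y)=e(Y)$.
By (J) and (L), an orientation-preserving homeomorphism $h\colon N\to N'$ can be isotoped to respect the decompositions.
By (H1) and (S1), it then respects the marks and the preferred fibrations.
In particular $E(h(Y))=E(Y)$, where $h(Y)$ carries the image fibration.

\begin{claim}\label{NonElem}
After finitely many slopes are discarded, the manifolds $M(s)$ with $X(s)$ non-elementary are irreducible and pairwise distinct, and satisfy $n(M(s))=n(M)$.
\end{claim}

\begin{proof}
We first check that $M(s)$ is irreducible and that its pieces are those of $M$, with $X$ replaced by $X(s)$.
If $k=0$, this holds with at most one exception, by \eqref{Red}.
If $k>0$, it follows from (J) and (S1), unless $X(s)=K$ and its second fiber is a fiber $a$ of the adjacent piece.
There are at most two such slopes $a$, they differ from $f$, and $X(s,a)$ would be reducible by (S3).
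So by \eqref{Red} there are at most two exceptions.

The sum of $E(Y)$ over all Seifert pieces $Y$ of $M(s)$, with their preferred fibrations, is an invariant of the oriented manifold $M(s)$.
No mark depends on $s$, since $X(s)$ always marks $f$.
Thus the only summand that depends on $s$ is $E(X(s))$, and \eqref{Euler} gives
\begin{equation}\label{Affine}
E(X(s))=d\cdot r(s)+\text{constant},
\end{equation}
where $d$ is the number of choices $\mathbf a$.
We have $d\ge1$, because a Seifert neighbor marks a slope other than $f$, and a hyperbolic neighbor marks at least two slopes.
Hence the invariant determines $s$.
\end{proof}

\begin{claim}\label{Elem}
After finitely many slopes are discarded, the manifolds $M(s)$ with $X(s)$ elementary are irreducible and pairwise distinct, and satisfy $n(M(s))<n(M)$.
\end{claim}

\begin{proof}
If the core of the filling were a singular fiber, then by (S2) the base of $X$ would be an annulus or a M\"obius band without cone points, or a disk with at most one cone point.
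This is impossible, since $X$ is non-elementary and we fibered $K$ over the disk.
So $r(s)$ is an integer, and by discarding finitely many slopes we may take $|r(s)|$ as large as we wish.
By \eqref{Euler}, this excludes the projective plane in (S2).
Three cases remain, and which of them occurs depends only on $M$.

\smallskip
\emph{Case} (i): \emph{$X(s)$ is a solid torus.}
Let $\mu_s\ne f$ be its meridian, and let $M'$ be the union of the other pieces of $M$.
Then $M(s)=M'(\mu_s)$ and $n(M')=n(M)-1$.
Since $X(s,\mu_s)=S^2\times S^1$, the map $s\mapsto\mu_s$ is injective by \eqref{Red}.
The claim follows from the proposition for $M'$.

\smallskip
\emph{Case} (ii): \emph{$X(s)=T^2\times I$, and $T_1$ is glued to $T_2$.}
Increasing $r(s)$ by one changes the identification of the two ends of this product by a Dehn twist along $f$.
So, in a suitable basis beginning with $f$, the manifold $M(s)$ is the torus bundle with monodromy
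$A\left(\begin{smallmatrix}1&r(s)\\0&1\end{smallmatrix}\right)$
for a fixed $A\in SL_2(\mathbb Z)$.
The gluing does not match the fibers, so $A_{21}\ne0$, and the trace $\operatorname{tr}A+A_{21}r(s)$ determines $s$.
For large $|r(s)|$ the monodromy is Anosov.
Then $M(s)$ is irreducible and $n(M(s))=0$.
Moreover $b_1(M(s))=1$, so $M(s)$ determines the monodromy up to conjugacy and inversion, and hence determines the trace.

\smallskip
\emph{Case} (iii): \emph{$X(s)=T^2\times I$ and $T_1$ is not glued to $T_2$, or $X(s)$ is a lens space.}
In the lens space case, $X$ fibers over a disk with two cone points.
Remove fibered neighborhoods of the two singular fibers, keep the name $X$ for what is left, and call the new boundary tori $T_1,T_2$.
The meridians of the removed solid tori differ from $f$, and \eqref{Euler} holds for the new $X$ with a new constant $c$.

In both cases we now have $X(s)=T^2\times I$.
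For a slope $\gamma\ne f$ of this product, $X(s,\gamma,\gamma)=S^2\times S^1$, and so $c+r(s)+r_1(\gamma)+r_2(\gamma)=0$.
The intersection number $\Delta$ of two slopes is at least the absolute difference of their coordinates.
Thus, for fixed slopes $a_i\ne f$ on $T_i$,
\begin{equation}\label{Far}
\Delta(\gamma,a_1)+\Delta(\gamma,a_2)\ \ge\ |c+r(s)+r_1(a_1)+r_2(a_2)|
\qquad\text{for all }\gamma\ne f.
\end{equation}
The right side is independent of $\gamma$ and tends to infinity with $|r(s)|$.
In particular, if $X$ lies between Seifert pieces of $M$, then their fibers do not match across $X(s)$ for large $|r(s)|$.
By (J), or directly for a lens space, $M(s)$ is irreducible, $n(M(s))=n(M)-1$, and $X(s)$ is a collar of a decomposing torus $T_s$.
The pieces of $M(s)$, their marks, and the gluings along all other tori are independent of $s$.

For any decomposing torus $T$ of $M(s)$, define the \emph{size} of a slope on $T$ as the sum of its intersection numbers with all the marks from both sides.
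If there is a unique slope of least size, fiber the collar $T\times I$ by that slope and set $w(T)=E(T\times I)$.
Otherwise set $w(T)=0$.
Then $\sum_T w(T)$ is an invariant of the oriented manifold $M(s)$, and only the summand $w(T_s)$ depends on $s$.

On $T_s$ the size of $f$ is independent of $s$.
Each side marks some slope $a_i\ne f$, so by \eqref{Far} every other slope has greater size once $|r(s)|$ is large.
Hence $w(T_s)=E(X(s))$, which by \eqref{Euler} again has the form \eqref{Affine} with $d\ge1$.
So the invariant determines $s$.
\end{proof}

The number $n(M(s))$ distinguishes the fillings in Claim~\ref{NonElem} from those in Claim~\ref{Elem}.
This completes the proof of the proposition, and of Theorem~\ref{MainThm}.
\end{proof}

\begin{thebibliography}{CGLS87}

\bibitem[AFW15]{AFW}
M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, EMS Ser. Lect. Math., European Mathematical Society, Z\"urich, 2015.

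\bibitem[BHW99]{BHW}
S.~A. Bleiler, C.~D. Hodgson, and J.~R. Weeks, \emph{Cosmetic surgery on knots}, Proceedings of the Kirbyfest, Geom. Topol. Monogr., vol.~2, 1999, pp.~23--34.

\bibitem[Bon83]{Bonahon}
F.~Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology \textbf{22} (1983), 305--314.

\bibitem[BP92]{BP}
R.~Benedetti and C.~Petronio, \emph{Lectures on hyperbolic geometry}, Universitext, Springer, Berlin, 1992.

\bibitem[CGLS87]{CGLS}
M.~Culler, C.~McA. Gordon, J.~Luecke, and P.~B. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. (2) \textbf{125} (1987), 237--300.

\bibitem[FPS22]{FPS}
D.~Futer, J.~S. Purcell, and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

\bibitem[Gor91]{Gordon}
C.~McA. Gordon, \emph{Dehn surgery on knots}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990), vol.~I, Springer, 1991, pp.~631--642.

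\bibitem[Han23]{Hanselman}
J.~Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, J. Eur. Math. Soc. \textbf{25} (2023), 1627--1670.

\bibitem[Ich25]{Ichihara}
K.~Ichihara, \emph{Finiteness of purely cosmetic fillings}, preprint, arXiv:2509.03788, 2025.

\bibitem[Jac80]{Jaco}
W.~Jaco, \emph{Lectures on three-manifold topology}, CBMS Reg. Conf. Ser. Math., vol.~43, American Mathematical Society, Providence, RI, 1980.

\bibitem[JN83]{JN}
M.~Jankins and W.~D. Neumann, \emph{Lectures on Seifert manifolds}, Brandeis Lecture Notes, vol.~2, Brandeis University, Waltham, MA, 1983.

\bibitem[Kir97]{Kirby}
R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2.2, 1997, pp.~35--473.

\bibitem[LW97]{LW}
J.~Luecke and Y.-Q. Wu, \emph{Relative Euler number and finite covers of graph manifolds}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2.1, 1997, pp.~80--103.

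\bibitem[Mar05]{Martelli}
B.~Martelli, \emph{Links, two-handles, and four-manifolds}, Int. Math. Res. Not. \textbf{2005} (2005), no.~58, 3595--3623.

\bibitem[Mil62]{Milnor}
J.~Milnor, \emph{A unique decomposition theorem for 3-manifolds}, Amer. J. Math. \textbf{84} (1962), 1--7.

\bibitem[Neu97]{Neumann}
W.~D. Neumann, \emph{Commensurability and virtual fibration for graph manifolds}, Topology \textbf{36} (1997), 355--378.

\bibitem[Ron93]{Rong}
Y.~Rong, \emph{Some knots not determined by their complements}, Quantum topology, World Scientific, Singapore, 1993, pp.~339--353.

\bibitem[RY16]{RY}
Y.~Rieck and Y.~Yamashita, \emph{Cosmetic surgery and the link volume of hyperbolic 3-manifolds}, Algebr. Geom. Topol. \textbf{16} (2016), 3445--3521.

\bibitem[Tao19]{Tao}
R.~Tao, \emph{Connected sums of knots do not admit purely cosmetic surgeries}, arXiv:1909.05048, 2019.

\bibitem[Wal68]{Waldhausen}
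F.~Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
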